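# Comparing multiplicative orders outside a group of small rank

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $K$ be a number field. A pair $(\alpha,\beta)$ in $K^\times$ is *order-dominant* if $\operatorname{ord}_P\alpha>\operatorname{ord}_P\beta$ for infinitely many primes $P$ of $K$. Under GRH, work of Järviniemi [J] gives the following classification (see [JP]):

> **(C)** For $\alpha,\beta\in\mathbb Q^\times\setminus\{\pm1\}$, the pair $(\alpha,\beta)$ is order-dominant if and only if $\alpha\notin\langle\beta\rangle$.

### Previous unconditional results

Just and Pollack [JP] proved order-dominance for several explicit families. They also proved it for $(A,2)$, for all but $O_\epsilon(X/(\log X)^{1-\epsilon})$ positive integers $A\le X$.

The best later result I know is due to Konyagin and Pollack [KP]. They gave a checkable sufficient condition and showed by the large sieve that almost all integer pairs satisfy it, with a power saving. As I recall it, their condition requires $\alpha$ to be a nonsquare, so it leaves $\gg X^{3/2}$ pairs in $[-X,X]^2$ untouched. I do not recall their exact exponent, and my account of the literature is from memory.

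Schinzel and Wójcik [SW] proved that any two rationals other than $0,\pm1$ have *equal* orders modulo infinitely many primes. Theorem 4 of [JP] is the analogue for integers of imaginary quadratic fields. For three or more numbers, the general results I know are conditional, as in [J].

### New results

All the results below are unconditional. Write $H$ for the absolute multiplicative height, so that $H(a/b)=\max(|a|,|b|)$ for a reduced fraction. The *rank* of a subset of $K^\times$ is the largest number of multiplicatively independent elements in it.

**Theorem 1.** For $X\ge16$, let $E_K(X)$ be the set of $\alpha\in K^\times$ with $H(\alpha)\le X$ for which there is some $\beta\in K^\times$ with $H(\beta)\le X$ such that $\alpha,\beta$ are multiplicatively independent and $(\alpha,\beta)$ is not order-dominant. Then
$$\operatorname{rank}E_K(X)\ll_K(\log\log X)^3,\qquad \#E_K(X)\le\exp\big(O_K((\log\log X)^4)\big).$$
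For $K=\mathbb Q$, the classification (C) holds for every $\alpha\notin E_{\mathbb Q}(X)$ of height at most $X$ and **every** $\beta$ of height at most $X$.

**Corollary 2.** The number of integer pairs with $1<|A|,|B|\le X$ that are not order-dominant is $X^{1+o(1)}$. For each such $B$, the number of such $A$ is at most $\exp(O((\log\log X)^4))$, uniformly in $B$.

This determines the exact exponent in the counting problem of [KP]. For $B=2$, it replaces the bound $X/(\log X)^{1-\epsilon}$ of [JP] by $X^{o(1)}$.

The next theorem has no height restriction.

**Theorem 3.**

(a) Let $d=[K:\mathbb Q]$. There is an integer $m=m_K$, with $m_{\mathbb Q}=2$, such that for each prime $\ell>m$ there is a subgroup $\Gamma_\ell\subset K^\times$ of rank at most $49d^2\ell^3$ with the following property. If $\alpha\notin\Gamma_\ell$ and $\alpha\notin\langle\beta\rangle K^{\times\ell}$, then $\operatorname{ord}_P\alpha\ge(\ell/m)\operatorname{ord}_P\beta$ for infinitely many $P$.

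(b) There is a subgroup $\Gamma\subset\mathbb Q^\times$ of rank at most $8$ with the following property. If $\alpha\notin\Gamma$ and none of $\alpha,\alpha\beta,-3\beta$ is a square, then for infinitely many $p$, $\alpha$ is a primitive root and $\beta$ is a quadratic residue. In particular, $(\alpha,\beta)$ is order-dominant.

(c) For every prime $A$, with **at most two exceptions**, $(A,B)$ is order-dominant for all primes $B\ne A$.

The method also gives equal orders for tuples of any length.

**Theorem 4.** There are a finite-index subgroup $G\subset K^\times$ and a constant $R_K$ with the following property. For each $n$ there is a subgroup $\Delta_n\subset K^\times$ of rank at most $nR_K$ such that any $\alpha_1,\dots,\alpha_n\in G\setminus\Delta_n$ satisfy
$$\operatorname{ord}_P\alpha_1=\dots=\operatorname{ord}_P\alpha_n\quad\text{for infinitely many }P.$$
If $K\subset\mathbb R$, one may take $G=K_{>0}$. For $K=\mathbb Q$, one may also take $R_K=2$.

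For example, any three primes outside a fixed set of at most six have equal orders infinitely often. Some restriction such as $G$ is needed, since $\alpha,-\alpha,\alpha^2$ never have equal orders modulo an odd prime.

Finally, here is a result with no unspecified exceptions.

**Theorem 5.** Let $K$ be any number field, and let $\alpha,\beta\in K^\times$ not be roots of unity. Then $\operatorname{ord}_P\alpha=\operatorname{ord}_P\beta$ for infinitely many $P$ if either of the following holds.

(i) $(|\alpha|_v-1)(|\beta|_v-1)\ge0$ at every place $v$, with strict inequality at some place.

(ii) $\prod_\tau|\tau a-\tau b|\ne\prod_\tau|\overline{\tau a}-\tau b|$, where $a=\alpha+\alpha^{-1}$, $b=\beta+\beta^{-1}$, and $\tau$ runs over the embeddings $K\to\mathbb C$.

Part (i) contains [JP, Theorem 4]. For imaginary quadratic $K$, condition (ii) says that $\operatorname{Im}a\cdot\operatorname{Im}b\ne0$. It therefore removes the integrality hypothesis of that theorem whenever neither number is rational or of norm $1$.

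**What is not proved.** I do not prove (C) for all pairs. The exceptional groups have bounded rank but are not identified, so the criteria of [JP] and [KP] are still needed to certify that a particular pair is order-dominant.

**Credit for the method.** Proposition 7 adapts the approach of Gupta–Murty [GM] and Heath-Brown [HB] to Artin's conjecture. The key point here is that its rank bound does not depend on the abelian extension used. We can therefore impose power-residue conditions on arbitrarily many pairs at once, and choose those conditions by averaging. The proof of Theorem 5 develops the argument of [SW] and [JP].

## 2. Tools

We quote three results.

**(T1) Bombieri–Vinogradov over number fields** (Murty–Murty [MM], Murty–Petersen [MP]). Let $[F:\mathbb Q]=g$, let $L/F$ be finite abelian, and let $\sigma\in\operatorname{Gal}(L/F)$. Let $\pi_\sigma(x;k)$ count the primes $P$ of $F$, unramified in $L$, with Frobenius $\sigma$, $NP\le x$ and $NP\equiv1\pmod k$. Then
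$$\sum_{\substack{k\le x^{1/(3g)}\\ (k,\operatorname{disc}L)=1}}\left|\pi_\sigma(x;k)-\frac{\operatorname{Li}x}{[L:F]\varphi(k)}\right|\ll_L\frac{x}{(\log x)^3}.$$
The cited theorem allows any exponent below $1/\max(g-2,2)$ in place of $1/(3g)$.

**(T2) The linear sieve** [FI, Chapters 11–12]. Fix an even integer $D$ and a real number $s>2$. Suppose that, for squarefree $k$ prime to $D$, a finite sequence of integers has $Y/\varphi(k)+r_k$ terms divisible by $k$. Then, for large $z$, the number of terms having no prime factor $q<z$ with $q\nmid D$ is at least
$$c\,\frac{Y}{\log z}-\sum_{k\le z^s}|r_k|.$$
Here $c=c(D,s)>0$, and the sum is over squarefree $k$ prime to $D$.

**(T3) Heath-Brown's lemma** [HB, Lemma 1]. Let $m\in\{2,4,8\}$. Suppose that $(u,v)=1$, $16\mid v$, $m\mid u-1$ and $((u-1)/m,v)=1$. Then there is $a>1/4$ such that $\gg x/(\log x)^2$ primes $p\le x$ satisfy $p\equiv u\pmod v$ and have $(p-1)/m$ either prime or a product of two primes exceeding $p^a$.

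We also need a standard lemma, going back to Matthews [M].

**Lemma 6.** Let $\gamma_1,\dots,\gamma_k\in F^\times$ be multiplicatively independent. The number of primes $P$ modulo which they generate a group of order at most $y$ is $O(y^{1+1/k})$, with a constant depending on $F$ and the $\gamma_i$.

*Proof.* Put $T=\lfloor y^{1/k}\rfloor$. By the pigeonhole principle, each such $P$ divides $\gamma_1^{e_1}\cdots\gamma_k^{e_k}-1$ for some nonzero integer vector with all $|e_i|\le T$. There are $O(T^k)$ such numbers. Each is nonzero and has logarithmic height $O(T)$, so it has positive valuation at $O(T)$ primes. ∎

## 3. The sieve proposition

Write $G_F=\operatorname{Gal}(\overline{\mathbb Q}/F)$. Let $\kappa:G_{\mathbb Q}\to\widehat{\mathbb Z}^\times=\prod_q\mathbb Z_q^\times$ be the cyclotomic character, which is surjective.

Say that $\sigma$ has **type $m$**, for a positive integer $m$, if $\kappa(\sigma)-1\in m\widehat{\mathbb Z}^\times$. Then $m$ is even and $\sigma$ fixes $\zeta_m$. Complex conjugation has type $2$.

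**Proposition 7.** Let $[F:\mathbb Q]=g$, let $L/F$ be finite abelian, let $V\subset F^\times$ be finite, and let $\sigma\in G_F$ have type $m$. Put $R=49g^2$, or put $R=2$ if $F=\mathbb Q$ and $m\in\{2,4,8\}$. Then there are infinitely many primes $P$ of $F$, of prime norm $p$, such that:

1. $P$ is unramified in $L$, with Frobenius $\sigma|_L$;
2. $p-1=mt$ with $(m,t)=1$;
3. the set $V_P=\{\gamma\in V: t\nmid\operatorname{ord}_P\gamma\}$ has rank at most $R$.

*Proof.* All the data are fixed as $x\to\infty$, and implied constants may depend on them. We ignore the finitely many primes at which an element of $V$ is not a unit.

**The general case.** Let $D$ be the product of the primes dividing $m\operatorname{disc}L$. Replace $L$ by $L(\zeta_{mD})$. This field is still abelian over $F$, and it is ramified over $\mathbb Q$ only at primes dividing $D$.

If $P\nmid D$ has Frobenius $\sigma|_L$, then $NP\equiv\kappa(\sigma)\pmod{mD}$. Hence $NP-1=mt$ with $(t,D)=1$, and in particular $(t,m)=1$.

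Put $k=7g$ and $z=x^{1/k}$. Apply (T2) with $s=7/3$ to the numbers $NP-1$, for these $P$ with $NP\le x$. Since $z^s=x^{1/(3g)}$, (T1) bounds the remainder. We obtain $\gg x/(\log x)^2$ primes $P$ for which every prime factor of $t$ is at least $z$. For these primes, $t$ has fewer than $k$ prime factors.

Discard the $O(\sqrt x)$ primes whose norm is not prime. Also discard those modulo which some $k$ independent elements of $V$ generate a group of order at most $x^{1-1/k}$. By Lemma 6 there are $O(x^{1-1/k^2})$ of these. So $\gg x/(\log x)^2$ primes remain.

Let $P$ be one of them. Every element of $V_P$ is a $q$th power modulo $P$ for some prime $q\mid t$. For a given $q$, the $q$th powers form a group of order $(p-1)/q\le x^{1-1/k}$. The elements of $V$ that reduce into this group therefore have rank less than $k$. Summing over $q\mid t$ gives $\operatorname{rank}V_P\le k^2=49g^2$.

**The case $F=\mathbb Q$, $m\in\{2,4,8\}$.** Choose $v$ with $16\mid v$ and $L\subset\mathbb Q(\zeta_v)$, and an integer $u\equiv\kappa(\sigma)\pmod v$. Then (T3) applies and gives $\gg x/(\log x)^2$ primes satisfying 1 and 2.

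Discard those with $p\le x/(\log x)^3$. For some fixed $a'>1/4$, each remaining $t$ is either prime or a product $q_1q_2$ of primes with $x^{a'}<q_1\le q_2$.

For a given prime $q_1\le x^{1/2}$, the standard upper-bound sieve shows that there are $O(x/(q_1\log^2x))$ primes $q_2\le x/q_1$ with $mq_1q_2+1$ prime. So the range $q_1>x^{1/2-\delta}$ contributes $O((\delta+o(1))x/\log^2x)$ primes. Fix $\delta>0$ small enough that we may discard these too. For large $x$, this also ensures $q_1\ne q_2$.

Finally, discard the primes modulo which either

* some $\gamma\in V\setminus\{\pm1\}$ has order at most $8x^{1/2-\delta}$, or
* three independent elements of $V$ generate a group of order at most $x^{1-a'}$.

By Lemma 6 their number is $O(x^{1-2\delta}+x^{4(1-a')/3})=o(x/\log^2x)$.

Consider a remaining prime and $\gamma\in V_P\setminus\{\pm1\}$. The order of $\gamma$ does not divide $m$, so $t$ is not prime. The order does not divide $mq_1$ either, so it is divisible by $q_2$, and hence not by $q_1$. Thus $\gamma$ lies in the subgroup of order $(p-1)/q_1\le x^{1-a'}$. It follows that $\operatorname{rank}V_P\le2$. ∎

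## 4. Proof of Theorem 3

**Lemma 8.** For each $K$ there is an integer $m=m_K$, with $m_{\mathbb Q}=2$, such that:

1. $G_K$ contains an element of type $m$;
2. for every prime $\ell>m$ and every homomorphism $\chi:K^\times\to\mu_\ell$, there is $\sigma\in G_K$ of type $m\ell$ with $\sigma(\gamma^{1/\ell})=\chi(\gamma)\gamma^{1/\ell}$ for all $\gamma\in K^\times$.

*Proof.* The group $\kappa(G_K)$ is open, and it contains the inertia factor $\mathbb Z_q^\times$ for each $q$ unramified in $K$. So for some $e\ge1$ it contains
$$\prod_{q\mid2\operatorname{disc}K}(1+q^e\mathbb Z_q)\times\prod_{q\nmid2\operatorname{disc}K}\mathbb Z_q^\times .$$
For $K=\mathbb Q$ take $e=1$. Put $m=\prod_{q\mid2\operatorname{disc}K}q^e$.

Taking components $1+q^e$ for $q\mid m$, and $-1$ elsewhere, gives an element of type $m$. Changing the component at $\ell$ to $1+\ell$ gives an element $\sigma_0$ of type $m\ell$. Since $\sigma_0$ fixes $\zeta_\ell$, the formula $\chi_0(\gamma)=\sigma_0(\gamma^{1/\ell})/\gamma^{1/\ell}$ defines a homomorphism $K^\times\to\mu_\ell$.

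Let $C=K(\mu_\infty)$. We claim that $K^\times/K^{\times\ell}\to C^\times/C^{\times\ell}$ is injective. Otherwise some irreducible polynomial $T^\ell-\gamma$ has a root in the abelian extension $C/K$. That root generates a Galois extension of degree $\ell$, which must contain $\zeta_\ell$. Since $[K(\zeta_\ell):K]$ divides $\ell-1$, this forces $\zeta_\ell\in K$. That is impossible, because $\ell$ is odd and unramified in $K$.

By Kummer theory, some $\rho\in\operatorname{Gal}(\overline{\mathbb Q}/C)$ multiplies each $\gamma^{1/\ell}$ by $\chi(\gamma)/\chi_0(\gamma)$. Take $\sigma=\rho\sigma_0$. ∎

### Part (a)

Call $(\alpha,\beta)$ *bad* if $\alpha\notin\langle\beta\rangle K^{\times\ell}$ but the asserted inequality holds for only finitely many $P$. Let $\Gamma_\ell$ be generated by the first coordinates of all bad pairs. Take bad pairs $(\alpha_i,\beta_i)$, $1\le i\le r$, with the $\alpha_i$ multiplicatively independent. We must bound $r$.

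Choose a uniformly random character $\chi$ of the finite subgroup of $K^\times/K^{\times\ell}$ generated by all the $\alpha_i$ and $\beta_i$. For each $i$, the event
$$\chi(\beta_i)=1,\qquad\chi(\alpha_i)\ne1$$
has probability at least $(\ell-1)/\ell^2$. Fix a $\chi$ for which it holds on a set $J$ of at least $r(\ell-1)/\ell^2$ indices. Extend $\chi$ to a homomorphism $K^\times\to\mu_\ell$, and take $\sigma$ from Lemma 8.

Apply Proposition 7 to this $\sigma$, which has type $m\ell$, with
$$F=K(\zeta_\ell),\qquad L=F(\alpha_i^{1/\ell},\beta_i^{1/\ell}:i\in J),\qquad V=\{\alpha_i:i\in J\}.$$
Each resulting prime $P$ has residue field $\mathbb F_p$, as does the prime of $K$ below it, and $p-1=m\ell t$.

For $i\in J$, the Frobenius condition says that $\beta_i$ is an $\ell$th power modulo $P$ and $\alpha_i$ is not. So if $\alpha_i\notin V_P$, then
$$\operatorname{ord}_P\alpha_i\ge\ell t,\qquad\operatorname{ord}_P\beta_i\le mt.$$
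Since the pair is bad, this happens for only finitely many $P$. Hence $V_P=V$ for some $P$, and so $|J|\le49d^2(\ell-1)^2$. Therefore $r\le49d^2\ell^3$. ∎

### Parts (b) and (c)

**Lemma 9.** Let $\chi:\mathbb Q^\times\to\{\pm1\}$ be a homomorphism with $\chi(-3)=-1$. Suppose that $\alpha_1,\alpha_2,\alpha_3$ are multiplicatively independent, and that $\chi(\alpha_i)=-1$ and $\chi(\beta_i)=1$ for $i=1,2,3$. Then, for some $i$, there are infinitely many primes modulo which $\alpha_i$ is a primitive root and $\beta_i$ is a square.

*Proof.* The group $\mathbb Q^\times/\mathbb Q^{\times2}$ has a basis consisting of $-1$, $2$, and $q^*=(-1)^{(q-1)/2}q$ for odd primes $q$.

For odd $q$, choose $u_q\in\mathbb Z_q^\times$ with $\left(\frac{u_q}{q}\right)=\chi(q^*)$ and $u_q\not\equiv1\pmod q$. This is possible for $q\ge5$, and it is possible for $q=3$ because $\chi(-3)=-1$. Choose $u_2\in\{3,5,7,9\}$ with $\left(\frac{-1}{u_2}\right)=\chi(-1)$ and $\left(\frac{2}{u_2}\right)=\chi(2)$.

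An automorphism $\sigma$ with $\kappa(\sigma)=(u_q)_q$ has type $m\in\{2,4,8\}$. It satisfies $\sigma\sqrt\gamma=\chi(\gamma)\sqrt\gamma$ for all $\gamma\in\mathbb Q^\times$.

Apply Proposition 7 with $R=2$, $V=\{\alpha_1,\alpha_2,\alpha_3\}$, and $L$ generated by all the $\sqrt{\alpha_i}$ and $\sqrt{\beta_i}$. At each resulting prime, every $\beta_i$ is a square. Every $\alpha_i$ is a nonsquare, so its order is divisible by $m$. At least one $\alpha_i$ also has order divisible by $t$, and is therefore a primitive root. Some index $i$ occurs infinitely often. ∎

*Proof of (b).* Let $\Gamma$ be generated by the first coordinates of the pairs that satisfy the three nonsquare conditions but fail the conclusion. Suppose that nine such pairs $(\alpha_i,\beta_i)$ have independent first coordinates.

Choose a random quadratic character $\chi$ of the group generated by $-3$ and all the $\alpha_i,\beta_i$ in $\mathbb Q^\times/\mathbb Q^{\times2}$, subject to $\chi(-3)=-1$. For each $i$, the linear conditions
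$$\chi(-3)=-1,\qquad\chi(\alpha_i)=-1,\qquad\chi(\beta_i)=1$$
are consistent, because none of $-3,-3\beta_i,\alpha_i,\alpha_i\beta_i$ is a square. They therefore hold with probability at least $1/4$. Since $9/4>2$, some $\chi$ satisfies them for three indices. Extending $\chi$ to $\mathbb Q^\times$ contradicts Lemma 9. ∎

*Proof of (c).* For primes $A,B$, write $A\preceq B$ if $\operatorname{ord}_pA\le\operatorname{ord}_pB$ for all but finitely many $p$. This relation is reflexive and transitive. It is also antisymmetric, since distinct primes have opposite quadratic characters, and hence different orders, modulo infinitely many $p$.

The exceptions in (c) form the set $\mathcal N$ of non-maximal primes. By (b), $\mathcal N\subset\Gamma$, so $\mathcal N$ is finite. Hence each $A\in\mathcal N$ satisfies $A\preceq B$ for some prime $B\notin\mathcal N$.

Define $\chi=-1$ on $\mathcal N$ and $\chi=1$ on all other primes, and choose $\chi(-1)$ so that $\chi(-3)=-1$. If $|\mathcal N|\ge3$, Lemma 9 gives a contradiction. ∎

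## 5. Proofs of Theorem 1 and Corollary 2

**Lemma 10.** Let $X\ge16$.

1. A subset of $K^\times$ of rank $r$ has at most $\exp(O_K((r+1)\log\log X))$ elements of height at most $X$.
2. If $\alpha,\beta$ are independent and have height at most $X$, there is a positive integer $I\ll_K(\log X)^2$ divisible by every prime $\ell$ for which $\alpha\in\langle\beta\rangle K^{\times\ell}$.

*Proof.* Let $\lambda(\gamma)=(\log\|\gamma\|_v)_v\in\bigoplus_v\mathbb R$, using the normalized absolute values of the product formula. The $L^1$ norm of $\lambda(\gamma)$ is $2d\log H(\gamma)$. The kernel of $\lambda$ is the finite group of roots of unity in $K$. By Northcott's theorem, the nonzero vectors of $\lambda(K^\times)$ have norm at least some $c=c_K>0$.

By packing balls of radius $c/2$, an $r$-dimensional real subspace contains at most $(1+2T/c)^r$ points of $\lambda(K^\times)$ of norm at most $T$. This proves part 1.

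For part 2, the vectors $\lambda(\alpha),\lambda(\beta)$ generate a discrete group of rank $2$, so they span a plane. Let $\Lambda$ be the lattice of points of $\lambda(K^\times)$ in this plane, and put
$$I=[\Lambda:\mathbb Z\lambda(\alpha)+\mathbb Z\lambda(\beta)].$$
Each coset has a representative of norm at most $4d\log X$, so $I\ll_K(\log X)^2$. If $\alpha=\beta^j\gamma^\ell$, then $\lambda(\gamma)=(\lambda(\alpha)-j\lambda(\beta))/\ell$ has order $\ell$ in the quotient. Hence $\ell\mid I$. ∎

The dependent case over $\mathbb Q$ is noted in [JP]. We include a proof.

**Lemma 11.** If $\alpha,\beta\in\mathbb Q^\times\setminus\{\pm1\}$ are multiplicatively dependent and $\alpha\notin\langle\beta\rangle$, then $(\alpha,\beta)$ is order-dominant.

*Proof.* By Zsigmondy's theorem, for rational $\gamma\ne0,\pm1$, every sufficiently large integer equals $\operatorname{ord}_p\gamma$ for some $p$.

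Suppose first that $-1\notin\langle\alpha,\beta\rangle$. Then $\alpha=\gamma^a$ and $\beta=\gamma^b$, with $(a,b)=1$ and $|b|\ge2$. When $\operatorname{ord}_p\gamma=|b|^j$, the orders of $\alpha$ and $\beta$ are $|b|^j$ and $|b|^{j-1}$.

Otherwise $\langle\alpha,\beta\rangle=\{\pm1\}\times\langle\gamma\rangle$, with $\alpha=\pm\gamma^a$, $\beta=\pm\gamma^b$ and $(a,b)=1$. Let $s$ be any large prime. After replacing $\gamma$ by $-\gamma$ if necessary, there are two cases.

* $b$ is odd, $\beta=\gamma^b$ and $\alpha=-\gamma^a$. When $\operatorname{ord}_p\gamma=s$, the orders of $\alpha$ and $\beta$ are $2s$ and $s$.
* $2^e\parallel b$ with $e\ge1$, $\alpha=\gamma^a$ and $\beta=-\gamma^b$. When $\operatorname{ord}_p\gamma=2^{e+1}s$, the orders are $2^{e+1}s$ and $s$. ∎

*Proof of Theorem 1.* Take independent $\alpha_1,\dots,\alpha_r\in E_K(X)$, with partners $\beta_i$ as in the definition. Let $I_i$ be the integers given by Lemma 10. By Chebyshev's estimate, there is $Y\ll_K\log\log X$ with
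$$\sum_{m_K<\ell\le Y}\log\ell>2\max_i\log I_i,$$
where the sum is over primes. On the other hand,
$$\sum_{m_K<\ell\le Y}(\log\ell)\,\#\{i:\ell\mid I_i\}\le\sum_i\log I_i.$$
So some prime $\ell\in(m_K,Y]$ divides at most half of the $I_i$.

For every other index we have $\alpha_i\notin\langle\beta_i\rangle K^{\times\ell}$. Since $(\alpha_i,\beta_i)$ is not order-dominant, Theorem 3(a) gives $\alpha_i\in\Gamma_\ell$. Hence
$$r/2\le49d^2Y^3\ll_K(\log\log X)^3.$$
The bound on $\#E_K(X)$ follows from Lemma 10, and the assertion about (C) follows from Lemma 11. ∎

*Proof of Corollary 2.* For each $B$, an exceptional $A$ either lies in $E_{\mathbb Q}(X)$ or is one of $O(\log X)$ powers of $B$. This gives both upper bounds. The pairs $(A,A)$ give the lower bound $\gg X$. ∎

## 6. Proof of Theorem 4

Take $\sigma\in G_K$ of some type $m$, by Lemma 8. If $K\subset\mathbb R$, take complex conjugation, with $m=2$. Put $F=K(\zeta_m)$, which $\sigma$ fixes, and let $R=R_K$ be the bound in Proposition 7.

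Let $G$ be the kernel of the homomorphism $K^\times\to\mu_m$ given by $\gamma\mapsto\sigma(\gamma^{1/m})/\gamma^{1/m}$. In the real case $G=K_{>0}$. Call an $n$-tuple in $G$ *bad* if its entries have equal orders at only finitely many primes.

Let $B_0$ be the group of roots of unity in $K$. Given $B_{j-1}$, choose if possible a bad tuple $T_j$ with no entry in $B_{j-1}$. Then let $B_j$ consist of the elements of $K^\times$ having a positive power in $\langle B_{j-1},T_j\rangle$. We have $\operatorname{rank}B_j\le nj$. Moreover, any choice of one entry from each of $T_1,\dots,T_j$ is multiplicatively independent.

Suppose that the process produces $T_1,\dots,T_{R+1}$. Apply Proposition 7 with $V$ the set of all their entries and $L=F(\gamma^{1/m}:\gamma\in V)$. At each resulting prime $P$, every element of $V$ is an $m$th power, so its order divides $t$. Thus every element of $V\setminus V_P$ has order exactly $t$.

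Since $\operatorname{rank}V_P\le R$, some $T_j$ has no entry in $V_P$. Its entries then have equal orders modulo $P$, and hence modulo the prime of $K$ below $P$. Some $j$ occurs infinitely often, contradicting the badness of $T_j$.

So the process stops at some $B_j$ with $j\le R$. Take $\Delta_n=B_j$. ∎

## 7. Proof of Theorem 5

We may assume that $\alpha\ne\beta^{\pm1}$. Suppose that the orders agree at only finitely many primes. Let $S$ be a finite set of primes containing these, such that $\alpha,\beta,1-\alpha\beta$ are $S$-units. Normalize $|y|_P=NP^{-v_P(y)}$, and put
$$U(y)=\prod_{\substack{P\in S\\|\alpha|_P=1}}|y|_P,\qquad W(\alpha)=\prod_{|\alpha|_P>1}|\alpha|_P\prod_{|\alpha|_P<1}|\beta|_P .$$

Let $\ell$ be a large prime, so that $\alpha^\ell\ne\beta$. If $P\notin S$ divides $\alpha^\ell-\beta$, then $\operatorname{ord}_P\alpha^\ell\ne\operatorname{ord}_P\alpha$, so $NP\equiv1\pmod\ell$. Consequently
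$$|N_{K/\mathbb Q}(\alpha^\ell-\beta)|\prod_{P\in S}|\alpha^\ell-\beta|_P=\prod_{P\notin S}NP^{\,v_P(\alpha^\ell-\beta)}\equiv1\pmod\ell.\tag{1}$$

Choose $M\ge3$ such that $|\alpha^M-1|_P<\min(|\alpha-\beta|_P,|\alpha^{-1}-\beta|_P)$ for all $P\in S$ with $|\alpha|_P=1$. Let $e=\pm1$. For large $\ell\equiv e\pmod M$ and $P\in S$,
$$|\alpha^\ell-\beta|_P=\begin{cases}|\alpha|_P^\ell&\text{if }|\alpha|_P>1,\\ |\beta|_P&\text{if }|\alpha|_P<1,\\ |\alpha^e-\beta|_P&\text{if }|\alpha|_P=1.\end{cases}\tag{2}$$

Let $E\subset\mathbb C$ be a finite Galois extension of $\mathbb Q$ containing $\zeta_M$ and every $\tau K$. Let $\sigma$ be the identity if $e=1$, and complex conjugation if $e=-1$. By Chebotarev's theorem, infinitely many primes $\mathfrak L$ of $E$ have Frobenius $\sigma$ over $\mathbb Q$. For all but finitely many of them, the prime $\ell$ below satisfies $\ell\equiv e\pmod M$ and $(\tau\alpha)^\ell\equiv\sigma\tau\alpha\pmod{\mathfrak L}$ for every $\tau$.

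By (1), (2) and Fermat's little theorem, the fixed number
$$W(\alpha)\,U(\alpha^e-\beta)\prod_\tau(\sigma\tau\alpha-\tau\beta)$$
is congruent to $\pm1$ modulo infinitely many $\mathfrak L$. It therefore equals $\pm1$. Taking absolute values for $e=1$ and $e=-1$ gives
$$W(\alpha)\,U(\alpha-\beta)\prod_\tau|\tau\alpha-\tau\beta|=1,\tag{3}$$
$$W(\alpha)\,U(\alpha^{-1}-\beta)\prod_\tau|\overline{\tau\alpha}-\tau\beta|=1.\tag{4}$$

**Case (i).** We have $U(\alpha^{-1}-\beta)=U(1-\alpha\beta)$. Dividing (4) by the product formula for $1-\alpha\beta$ gives
$$\prod_\tau\frac{|\overline{\tau\alpha}-\tau\beta|}{|1-\tau\alpha\,\tau\beta|}\ \prod_{|\alpha|_P>1}\frac{|\alpha|_P}{|1-\alpha\beta|_P}\ \prod_{|\alpha|_P<1}\frac{|\beta|_P}{|1-\alpha\beta|_P}=1.$$
Under (i), each factor of the first product is at most $1$, because
$$|1-zw|^2-|\bar z-w|^2=(1-|z|^2)(1-|w|^2).$$
The factors of the second product equal $|\beta|_P^{-1}\le1$, and those of the third equal $|\beta|_P\le1$. The place where (i) is strict contributes a factor less than $1$. This is a contradiction.

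**Case (ii).** Equations (3) and (4) also hold with $\alpha^{-1}$ in place of $\alpha$, by the same argument and with the same $U$. Multiply the two versions of (3), and compare with the product of the two versions of (4). The $W$ and $U$ factors cancel, leaving
$$\prod_\tau|\tau\alpha-\tau\beta|\,|(\tau\alpha)^{-1}-\tau\beta|=\prod_\tau|\overline{\tau\alpha}-\tau\beta|\,|(\overline{\tau\alpha})^{-1}-\tau\beta|.$$
Since $(z-w)(z^{-1}-w)=w(w+w^{-1}-z-z^{-1})$, this says that $\prod_\tau|\tau a-\tau b|=\prod_\tau|\overline{\tau a}-\tau b|$. This contradicts (ii). ∎
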